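\documentclass[aps,nofootinbib,prd,eqsecnum,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,accents}
\newcommand{\dl}{\accentset{\neg}{\lambda}}
\newcommand{\dx}{\accentset{\neg}{\xi}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Phantom Dark Spinors in Einstein-Cartan Gravity:\\ No Big Rip for Any Positive Potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the future of a flat homogeneous and isotropic universe containing a phantom dark spinor coupled to torsion, together with ordinary fluids. We prove that, for every smooth positive potential, the expansion cannot end in a finite-time singularity of any type. Among solutions with a positive effective gravitational coupling, almost all expand forever and the rest reach a smooth turnaround. If the potential is bounded away from zero, the little rip is excluded too. Singularity avoidance had previously been argued for a spinor of zero norm, which sees a constant potential. We show that this ansatz violates the spinor field equation, and we repair it by letting the chiral phase evolve. We then classify the de Sitter attractors. The torsion-free one attracts for $m^2>3H^2/4$ and is unstable below this mass. For a constant potential, an open set of solutions ends in a little sibling of the big rip with $H\propto t^{1/3}$, so this mildest event cannot be excluded.
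\end{abstract}

\maketitle

\section{Introduction}

In general relativity, spacetime responds to the energy and momentum of matter. Einstein-Cartan theory lets it respond to spin as well, through the torsion of the connection \cite{Hehl}. A natural source of torsion is the dark spinor, or Elko, a spin one-half field of mass dimension one \cite{AG}. Its Lagrangian is quadratic in the connection, and it excites both torsion components allowed by the cosmological principle \cite{Bohmer,BB}.

Dark energy with negative kinetic energy, called phantom \cite{Caldwell}, tends to end the expansion violently. The finite-time endings are the big rip, the sudden singularity, the big freeze and the type-IV singularity, at which the scale factor, the Hubble rate $H$ or a derivative of $H$ diverges \cite{NOT}. There are also two abrupt events at infinite time, which we distinguish as in Ref.~\cite{LSBR}. In the little rip \cite{Frampton} both $H$ and $\dot H$ tend to infinity. In the little sibling of the big rip $H$ diverges while $\dot H$ stays bounded.

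Chang, Bouhmadi-L\'opez and Chen \cite{CBC} proposed that torsion protects a phantom dark spinor from all these endings. They used the zero-norm, or ghost, ansatz of B\"ohmer and Burnett \cite{BB}, obtained a final de Sitter state, and left evolving potentials open. Dark spinors with one real amplitude and non-zero norm have been studied without torsion \cite{BBMS,Chee} and with torsion \cite{Kouwn,Pereira}. We borrow the reduced-action method from the last two works. The closest scalar model is hessence \cite{WCZ}, whose potential depends on $\phi_1^2-\phi_2^2$. Fixed-point analyses find no big rip on its branch $\phi_1^2>\phi_2^2$ \cite{WC,AS}, but the other branch can rip \cite{ZZ}. We know of no global result for dark spinors with a general potential.

We ask here which endings remain possible when the potential is arbitrary and all the field equations are imposed. We find that no positive potential, however fast it grows, can end the expansion in a finite-time singularity. No potential with a positive lower bound produces a little rip. The little sibling does occur, and it occurs for the constant potential of Ref.~\cite{CBC}. The protection proposed there is thus far more general than was known, although the de Sitter state found there requires a minimum mass.

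Section II recalls the geometry. In Section III we derive the field equations and explain why the ghost ansatz must be enlarged. In Section IV we prove the results on singularities, classify the de Sitter attractors and determine the late-time behavior for a constant potential. Section V discusses the results and their limits.

\section{Summary of Einstein-Cartan Cosmology}

We use signature $(+,-,-,-)$ and units with $8\pi G=1$. The tetrad and the Lorentz connection are varied independently in
\begin{equation}
S=\int d^4x\sqrt{-g}\left(-\tfrac12\tilde R+\tilde{\mathcal L}_\lambda+\mathcal L_m\right),
\end{equation}
where a tilde indicates that torsion is included. The metric is
\begin{equation}
ds^2=n^2dt^2-a^2d\mathbf x^2 .
\end{equation}
We set $n=1$ after variation and write $H=\dot a/a$. Homogeneity and isotropy leave two torsion functions \cite{Tsamparlis}, which we normalize as in Ref.~\cite{CBC}: $S_{i0i}=-h$ and $S_{ijk}=f\epsilon_{ijk}$. It is convenient to use
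\begin{equation}
u=H+2h,\qquad c=u+if
\end{equation}
as the connection variables. The curvature scalar \cite{Kouwn,Pereira} and the covariant derivatives of a homogeneous spinor $\lambda$ and its dual $\dl$ are
\begin{gather}
\tilde R=-6\left[\frac{1}{na}\frac{d(au)}{dt}+u^2-f^2\right],\\
\tilde\nabla_0\lambda=\dot\lambda/n,\qquad \tilde\nabla_i\lambda=A_i\lambda,\qquad \tilde\nabla_i\dl=-\dl A_i,\qquad
A_i=\tfrac12\gamma^0\gamma^i(u+if\gamma^5).
\end{gather}

The term $\mathcal L_m$ describes finitely many separately conserved spinless fluids, possibly none, with $\rho_k\ge0$, $p_k=w_k\rho_k$ and constant $w_k\in(-1,1]$. Their total density and pressure are $\rho$ and $p$.

\section{A Dark Energy Model of Phantom Dark Spinors with an Arbitrary Potential}

The Lagrangian and the constant spinors of Ref.~\cite{CBC} are
\begin{gather}
\tilde{\mathcal L}_\lambda=-\tfrac12 g^{ab}\tilde\nabla_{(a}\dl\,\tilde\nabla_{b)}\lambda-V(\dl\lambda),\\
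\xi=(0,i,1,0)^T,\qquad \dx=i(0,i,1,0),\qquad \dx\xi=0,\qquad \dx\,i\gamma^5\xi=2 ,
\end{gather}
where $\gamma^5=\mathrm{diag}(1,1,-1,-1)$. Variation with respect to $\dl$ gives
\begin{equation}
\ddot\lambda+3H\dot\lambda=\left[\tfrac34(u+if\gamma^5)^2+2\frac{dV}{d(\dl\lambda)}\right]\lambda .\label{spinor}
\end{equation}
The ghost ansatz is $\lambda=\varphi(t)\xi$ with $\varphi$ real. Since $\xi$ and $i\gamma^5\xi$ are linearly independent, Eq.~\eqref{spinor} then requires
\begin{equation}
uf\varphi=0 .\label{obstruction}
\end{equation}
The solutions of Refs.~\cite{BB,CBC} were obtained from the gravitational equations alone and have $uf\varphi\neq0$. They therefore do not solve the spinor equation.

To allow the missing component along $i\gamma^5\xi$, we take
\begin{equation}
\lambda=Z\xi,\qquad \dl=\dx Z,\qquad Z=z_1(t)+iz_2(t)\gamma^5
\end{equation}
with $z_1,z_2$ real. The matrix $Z$ commutes with charge conjugation, so $\lambda$ is still a dark spinor. Define
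\begin{equation}
\psi=\tfrac12e^{i\pi/4}(z_1+iz_2),\qquad s=\psi^2=X+iY,\qquad B=1+X .
\end{equation}
Then $\dl\lambda=-8X$ and $\dl\,i\gamma^5\lambda=8Y$. A ghost spinor has $X=0$ and $Y=\varphi^2/4$. From now on $V$ is regarded as a function of $X$, and $V'=dV/dX$.

This ansatz respects isotropy. The spin tensor is proportional to $\tilde\nabla_a\dl\gamma^{[b}\gamma^{c]}\lambda-\dl\gamma^{[b}\gamma^{c]}\tilde\nabla_a\lambda$. It vanishes for $a=0$, because $Z$ commutes with $\gamma^b\gamma^c$. For $a=i$ it equals $-\dl\{A_i,\gamma^{[b}\gamma^{c]}\}\lambda$, which is proportional to $\delta_{ij}$ for $(b,c)=(0,j)$ and to $\epsilon_{ijk}$ for $(b,c)=(j,k)$. Likewise $\tilde\nabla_{(0}\dl\tilde\nabla_{i)}\lambda=0$ and $\tilde\nabla_{(i}\dl\tilde\nabla_{j)}\lambda\propto\delta_{ij}$. Hence the only non-trivial gravitational equations are those obtained by varying $n,a,u,f$ in
\begin{equation}
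L_{\rm red}=-6a^2\dot a\,u+\frac{4a^3}{n}\re\dot\psi^2+na^3\left\{3\re[(1+s)c^2]-V-\rho(a)\right\}.\label{Lred}
\end{equation}
With $D=d/dt+3H$ and $Q=V+\tfrac12(\rho-p)$, the complete field equations are
\begin{align}
(1+s)c&=H,\label{cartan}\\
3uH&=4\re\dot\psi^2+V+\rho,\label{fried}\\
Du&=Q,\label{ray}\\
D\dot\psi&=\tfrac14(3c^2-V')\psi .\label{kg}
\end{align}
The last one is equivalent to Eq.~\eqref{spinor}. The constraint \eqref{fried} is preserved by the other equations.

For real $\psi=\phi/\sqrt8$ we recover the equations of Ref.~\cite{Pereira}. For imaginary $\psi$ the kinetic energy is negative. For a ghost spinor Eq.~\eqref{cartan} gives $f=-u\varphi^2/4$, whereas Ref.~\cite{CBC} has $f=u\varphi^2/2$. The obstruction \eqref{obstruction} does not depend on this coefficient.

\section{Cosmological Evolution of the Phantom Dark Spinor}

Throughout this section $V$ is smooth and positive for $X\ge-1$, and initially $H>0$ and $B>0$. Since $uH=H^2B/|1+s|^2$, the condition $B>0$ says that the effective gravitational coupling in Eq.~\eqref{fried} is positive. Every ghost spinor satisfies it.

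Equation \eqref{cartan} gives
\begin{equation}
f=-\frac{uY}{B},\qquad H=\frac{u|1+s|^2}{B}\ge B|c|\ge Bu,\qquad uH=B|c|^2 .\label{alg}
\end{equation}
So $(\psi,\dot\psi,u,a)$ obey a smooth system in the region $B>0$. Let $[0,T)$ be the maximal interval on which the solution stays in this region. By Eq.~\eqref{ray}, $a^3u$ increases. Hence $u$ and $H$ stay positive, $\rho\le\rho_0\equiv\rho(0)$, and $V\le Q\le V+\rho_0$.

Let $r=|s|$ and $j=\im(\bar\psi\dot\psi)$. The field equations imply
\begin{align}
Dj&=\tfrac32ufr,\label{jeq}\\
\dot X^2&=4j^2+4X\re\dot\psi^2=4j^2+X(3uH-V-\rho),\label{speed}\\
D\dot X&=A\equiv3uH+\tfrac32(f^2-u^2)-\tfrac12(V+XV'+\rho),\label{virial}
\end{align}
where we used $\re(c^2s)=uH-u^2+f^2$. Without torsion, $a^3j$ would be the conserved charge of hessence \cite{WCZ}. The term $f^2=u^2Y^2/B^2$ in $A$ repels the field from $B=0$, and this is the mechanism behind our results.

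\medskip\noindent\textit{Bounds valid for every potential.}
Assume for now that either $T<\infty$, or $H\ge1$ on $[0,T)$. The letter $C$ denotes constants that may depend on the solution but not on time. We use the following comparison rule. If $k>0$, $M(t)\ge0$ is non-decreasing, and $\dot y+kHy\le C$ whenever $y>M$, then
\begin{equation}
y(t)\le M(t)+C .\label{comp}
\end{equation}
To see this, integrate from the last time at which $y\le M$, or from $0$, and note that $\int_0^t[a(t')/a(t)]^kdt'$ is at most $T$ or $1/k$.

We first bound $j$ in terms of $U(t)=\max_{[0,t]}u$. For $X\le0$, Eq.~\eqref{speed} gives
\begin{equation}
4j^2-3uH\le\dot X^2\le4j^2+C .\label{speedneg}
\end{equation}
Choose a $C^1$ function $\mu(B)\ge0$ with $\mu=\tfrac14+4B$ for $B\le\tfrac1{32}$, $\mu=0$ for $B\ge1$, and $\mu'\ge-B$ everywhere. This is possible because $\tfrac38<\int_{1/32}^1B\,dB$. The quantity $L=j^2-u\mu\dot X$ obeys
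\begin{equation}
\dot L+6HL=3jufr-Q\mu\dot X-u\mu'\dot X^2-u\mu A .
\end{equation}
Suppose $|j|\ge1+u$. We have $r|f|\le H+|f|$. On the support of $\mu$ we also have $|Q\dot X|\le C|j|$ and $A\ge\tfrac32(f^2-u^2)-C$. Therefore
\begin{equation}
\dot L+6HL\le3uH|j|+C|j|+uP,\qquad P=3|jf|-\mu'\dot X^2-\tfrac32\mu(f^2-u^2).
\end{equation}
For $B\le\tfrac1{32}$, the inequality $3|jf|\le\tfrac38f^2+6j^2$ and Eq.~\eqref{speedneg} give
\[
P\le-10j^2+\tfrac9{16}u^2+12uH\le12uH .
\]
For $B\ge\tfrac1{32}$ we have $u,|f|\le32H$ and $-u\mu'\dot X^2\le4Hj^2+Cu$. In both cases
\begin{equation}
\dot L+6HL\le4Hj^2+CuH|j|+C|j| .
\end{equation}
Take $K\ge1$ so large that $|j|\ge K(1+u)$ implies both $Cu|j|\le j^2/2$ and $L\ge\tfrac9{10}j^2$. For such $j$ we get $\dot L+HL\le C\sqrt L$. Since $L\le j^2+Cu(1+|j|)$, the condition on $j$ holds whenever $\sqrt L$ exceeds a large multiple of $1+U$. Applying Eq.~\eqref{comp} to $\sqrt{\max(L,1)}$, we obtain
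\begin{equation}
|j|\le C(1+U).\label{jbound}
\end{equation}

Next we bound $U$. Fix $X_1>\max\{1,X(0)\}$. Constants called $C_1$ may depend on $X_1$, while those called $C$ do not. For $X\le0$ we already know that $\dot X\le C(1+U)$. For $0\le X\le X_1$ we have $A\le\tfrac92uH+C_1$, so $\ddot X+\tfrac32H\dot X\le C_1$ whenever $\dot X>3U$. An interval of increasing $X$ that ends in $X\le X_1$ lies entirely in that range. The argument for Eq.~\eqref{comp} therefore gives
\begin{equation}
\dot X\le CU+C_1\qquad\text{whenever }X\le X_1 .\label{entry}
\end{equation}

For $X\ge X_1$ define
\begin{equation}
E=\frac{\dot X^2}{X}+V+\rho_0,\qquad \Omega=\frac{BE}{X^2}=\frac{B\dot X^2}{X^3}+W(X),\qquad W=\frac{B(V+\rho_0)}{X^2}.
\end{equation}
Equation \eqref{speed} gives $3uH\le E$, and hence $3f^2\le E/B$. When $\dot X>0$, Eq.~\eqref{virial} yields
\begin{equation}
\dot E=\frac{\dot X}{X}\left(2\ddot X-\frac{\dot X^2}{X}+XV'\right)\le\frac{\dot X}{X}\left(1+\frac1B\right)E=E\,\frac{d}{dt}\ln\frac{X^2}{B}.
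\end{equation}
So $\Omega$ cannot increase while $X$ increases. Now fix $t$ and set
\begin{equation}
\Omega_1=W(X_1)+2[CU(t)+C_1]^2/X_1^2 .
\end{equation}
Before time $t$, each interval of increasing $X>X_1$ starts either at $X_1$, where $\Omega\le\Omega_1$ by Eq.~\eqref{entry}, or from rest, where $\Omega=W$.

It follows that $W\le\Omega_1$ at every $X\ge X_1$ visited before $t$. Suppose otherwise. The visited points $X_*$ with $W(X_*)=\max_{[X_1,X_*]}W>\Omega_1$ then have positive measure, because the smooth function $W$ maps them onto an interval. By Sard's theorem, one of them is first crossed with $\dot X>0$. At that moment $\Omega>W(X_*)$. But the interval of increase began with $\Omega\le W(X_*)$, which is a contradiction.

Thus $Q\le B\Omega_1$ for $X\ge X_1$, and so $Q\le uH$ there if $u^2>\Omega_1$. For $X\le X_1$ we have $Q\le C_1$. Hence $\dot u+2Hu\le C_1$ whenever $u^2>\Omega_1$, and Eq.~\eqref{comp} gives
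\begin{equation}
U(t)\le\sqrt{\Omega_1}+C_1\le CU(t)/X_1+C_1 .
\end{equation}
Choosing $X_1>2C$ shows that $U$ and $\Omega_1$ are bounded. Since $\Omega\le\Omega_1$ whenever $X>X_1$ is increasing, we arrive at
\begin{equation}
u+|j|\le C,\qquad Q\le C(1+B),\qquad \dot X\le C(1+B).\label{bounds}
\end{equation}
No growth condition on $V$ has been used.

\medskip\noindent\textit{Finite-time singularities.}
Let $T<\infty$. By Eq.~\eqref{bounds}, $X$ is bounded, and so are $V$ and $V'$. Then $A\ge\tfrac32|c|^2-C$, and integration of Eq.~\eqref{virial} gives
\begin{equation}
\tfrac32I(t)\le\dot X+C,\qquad I(t)=a^{-3}\int_0^ta^3|c|^2dt' .\label{Ibound}
\end{equation}
Let $M(t)=\max\{1,\max_{[0,t]}|\psi|\}$. Integration of Eq.~\eqref{kg} gives
\begin{equation}
\dot M\le|\dot\psi|\le M\left(\tfrac34I+C\right)\le M\left(\tfrac12\dot X+C\right).
\end{equation}
Thus $\ln M\le X/2+C$. So $\psi$ is bounded and $H\le C|c|$.

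Equation \eqref{Ibound} also shows that $\dot X\ge-C$, so $B$ has a limit at $T$. If that limit were positive, $c$, $H$, $a$ and $\dot\psi$ would be bounded and the solution would extend past $T$. Hence $B\to0$ and $B\le C(T-t)$. Moreover $\dot X\le0$ along some sequence $t_n\to T$, so $I(t_n)\le C$.

For any $t_1<t$, the Cauchy-Schwarz inequality gives
\begin{equation}
CI(t)\ge a^{-3}\int_{t_1}^ta^3H^2dt'\ge\frac{4}{9(T-t_1)}\left[1-\left(\frac{a(t_1)}{a(t)}\right)^{3/2}\right]^2 .
\end{equation}
If $a\to\infty$, taking $t_1$ close to $T$ contradicts $I(t_n)\le C$. So $a$ is bounded and $\int_0^T|c|^2dt<\infty$. Equations \eqref{ray} and \eqref{kg} now show that $u$, $\psi$ and $\dot\psi$ have finite limits, with $u(T)>0$.

By Eq.~\eqref{fried}, $uH=B|c|^2$ has a limit as well. This limit is zero, because $B\le C(T-t)$ and $|c|^2$ is integrable. Therefore $H\to0$, and $s\to-1$ by Eq.~\eqref{alg}. Using $\dot s^2=4s\dot\psi^2$ in Eq.~\eqref{fried}, we find
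\begin{equation}
\dot X^2-\dot Y^2=V+\rho>0\qquad\text{at }t=T .
\end{equation}
So $B$ has a simple zero at $T$, with $\dot X(T)<0$, and $Y(T)=0$.

Put $\eta=Y/B$, so that $c=u(1-i\eta)$ and $H=uB(1+\eta^2)$. If $(\psi,\dot\psi,u,a)$ are of class $C^k$ up to $T$, then so is $\eta$, and the field equations make them $C^{k+1}$. By induction the solution is smooth up to $T$, and $\dot H(T)=u\dot X(1+\eta^2)<0$.

Such turnarounds are exceptional. Use the variables $(B,\eta,\dot Y,u,\rho_k)$ and the time $d\tau=dt/B$. Near an endpoint, the constraint $3u^2B(1+\eta^2)=\re(\dot s^2/s)+V+\rho$ determines $\dot X$ smoothly, and at $B=0$ the result is independent of $\eta$. We have
\begin{equation}
\frac{dB}{d\tau}=B\dot X,\qquad \frac{d\eta}{d\tau}=\dot Y-\eta\dot X,
\end{equation}
and the other $\tau$-derivatives are $B$ times smooth functions. The endpoint is an equilibrium, approached as $\tau\to\infty$, at which $\partial_\eta$ is an eigenvector with eigenvalue $-\dot X>0$.

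By the center-stable manifold theorem \cite{Shub}, such an equilibrium has a neighborhood in which all orbits that never leave lie on a $C^1$ submanifold of positive codimension. Countably many of these neighborhoods cover all endpoints. The preimages of the submanifolds under the flow at integer times form a set of measure zero. We have proved our main result.

\emph{For every smooth positive potential, a solution with $H>0$ and $B>0$ initially either expands smoothly forever or reaches a turnaround, $H=0$ and $\dot H<0$, at which the metric, the torsion, the spinor and all their derivatives are finite. The second case occurs only for a set of initial data of measure zero.}

In the first case $a$ is increasing, so the metric is future causally geodesically complete.

Torsion is essential here. Take a positive potential equal to $(1-X)^2(3-7X)$ for $X\le0$, and impose zero torsion in Eq.~\eqref{Lred}. Without fluids, the equations become $3H^2(1-X)=4\re\dot\psi^2+V$ and $D\dot\psi=\tfrac14(3H^2-V')\psi$. They are solved by
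\begin{equation}
\psi=ix,\qquad \dot x=x(1+x^2),\qquad H=1+x^2,\qquad a\propto x ,
\end{equation}
which reaches a big rip from any $x(0)>0$.

\medskip\noindent\textit{The little rip.}
Now let $V\ge V_{\min}>0$ for $X\ge-1$, and suppose that $T=\infty$ and $\dot H\to\infty$. Then $H/t\to\infty$. After shifting the origin of time, $H\ge1$ is increasing, so Eq.~\eqref{bounds} applies. We derive a contradiction.

First, $B$ stays away from zero. Monotonicity of $H$ gives $a^3u\ge V_{\min}[a^3-a(0)^3]/(3H)$, so $uH$ has a positive lower bound. By Eqs.~\eqref{alg} and \eqref{virial}, there are $\delta>0$ and $B_0\in(0,1)$ such that $\ddot B+3H\dot B\ge\delta/B$ for $B\le B_0$. An interval of decreasing $B<B_0$ cannot start from rest, so it starts at $B_0$ or at $t=0$. Its initial speed is bounded by Eq.~\eqref{speedneg}. Along it $\tfrac12\dot B^2-\delta\ln B$ does not increase, which bounds $B$ from below.

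Set $v=u/B$ and $q=|j|/B$, so that $|c|^2=Hv$. Equation \eqref{speed} gives $|\dot X|/B\le C\sqrt H$, which is at most $H$ at late times. Equations \eqref{ray} and \eqref{jeq} then imply
\begin{equation}
\dot v+2Hv\le C,\qquad \dot q+2Hq\le CHv .
\end{equation}
Any $y\ge0$ with $\dot y+2Hy\le o(H/t)$ is $o(1/t)$. Indeed, $\epsilon/t$ is eventually a supersolution for every $\epsilon>0$, and $a^{-2}$ decays faster than $1/t$. Since $C=o(H/t)$, both $v$ and $q$ are $o(1/t)$.

Let $y=|\dot\psi|/M$, with $M$ the running maximum defined above. From $\dot\psi/\psi=(\dot r/2+ij)/r$ and $r\dot X=X\dot r-2Yj$ we get
\begin{equation}
y\le\frac{|\dot X|+4|j|}{2X}\qquad\text{for }X\ge1 .
\end{equation}
Let $\chi(X)$ be a smooth cutoff, equal to $1$ for $X\le1$ and to $0$ for $X\ge2$. Equations \eqref{kg} and \eqref{speed} give
\[
D(\chi y)\le\tfrac14\chi(3|c|^2+|V'|)+|\chi'\dot X|y\le C(1+Hv),
\]
so $\chi y=o(1/t)$. With $X_+=\max(X,0)$ and $z=X_+\dot X/B^2$, we conclude that $y\le C|z|+o(1/t)$.

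To bound $z$, note that $\dot u=-4\re\dot\psi^2-\tfrac12(\rho+p)$. Hence $\dot X^2\le4j^2-X\dot u$ for $X>0$. The function $G=X_+^3/B^4$ satisfies $Gu\le v$ and $|uG'\dot X|\le3v|z|$, so
\begin{equation}
z^2+\frac{d}{dt}(Gu)\le4q^2+3v|z|\le4q^2+\tfrac92v^2+\tfrac12z^2 .
\end{equation}
It follows that $\int_t^{2t}z^2dt'=o(1/t)$ and $\int_t^{2t}|z|\,dt'\to0$. Therefore $\ln[M(2t)/M(t)]\le\int_t^{2t}y\,dt'\to0$, and $M$ grows more slowly than any power of $t$. But then $H=v|1+s|^2\le4vM^4\to0$, a contradiction.

\emph{If the potential has a positive lower bound, none of the forever expanding solutions ends in a little rip.}

\medskip\noindent\textit{De Sitter attractors.}
Consider the autonomous system for $(\psi,\dot\psi,\rho_k)$, with $u>0$ fixed by Eq.~\eqref{fried}, and define
\begin{equation}
V_{\rm eff}(X)=\frac{V(X)}{1+X}.
\end{equation}
A fixed point has $\rho=0$ and either $\psi=0$ or $3c^2=V'$. In the second case $f=Y=0$ and $3u^2=V_{\rm eff}$, so $V_{\rm eff}'=0$. Each fluid contributes the negative eigenvalue $-3(1+w_k)H$.

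At $\psi=0$ the linearized spinor equation is
\begin{equation}
\ddot\psi+3H\dot\psi+\tfrac14V_{\rm eff}'(0)\psi=0 .
\end{equation}
Near a fixed point with $X\ne0$ we have, to first order, $3c^2-V'=-BV_{\rm eff}'+\rho/B-6iu^2Y/B$. This gives
\begin{equation}
\delta\ddot X+3H\delta\dot X+\tfrac12XBV_{\rm eff}''\,\delta X=\frac{X\rho}{2B},\qquad
\ddot Y+3H\dot Y+\frac{3u^2X}{B}Y=0 .
\end{equation}
The signs of the coefficients decide the stability.

\emph{Every de Sitter fixed point with $X<0$ is unstable. A non-degenerate one with $X\ge0$ is an attractor if and only if it is a local minimum of $V_{\rm eff}$ on the half-line $X\ge0$.}

For a spinor of mass $m$ we have $V=V_0+4m^2X+\cdots$. The torsion-free state, with $H_0^2=V_0/3$, therefore attracts all nearby data, including ghost data, when
\begin{equation}
m^2>\tfrac34H_0^2 .\label{threshold}
\end{equation}
It is unstable when the inequality is reversed. For a constant potential the growing mode is $\psi\propto a^{\sqrt3-3/2}$.

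\medskip\noindent\textit{The constant potential.}
We finally follow this instability to its end. Let $V=V_0$, with cold dark matter of initial density $0\le\rho_0\le V_0/7$. Primes now denote derivatives with respect to $N=\ln[a/a(0)]$. Define
\begin{equation}
\Delta=|1+s|^2,\quad \theta=\arg s,\quad \alpha=\arg(1+s),\quad \zeta=\frac{B\dot\psi}{u\psi},\quad \nu=\frac{V_0+\rho/2}{V_0+\rho}\in\left[\tfrac{15}{16},1\right].
\end{equation}
The field equations become
\begin{gather}
s'=\frac{2s\zeta}{\Delta},\qquad \zeta'=\tfrac34e^{-2i\alpha}-\Gamma\zeta-\frac{\zeta^2}{\Delta},\qquad
\Gamma=3\nu-\frac{4\nu\re(s\zeta^2)+2\re(s\zeta)}{B\Delta},\label{zeta}\\
uH\left[3-\frac{4\re(s\zeta^2)}{B\Delta}\right]=V_0+\rho .\label{constr}
\end{gather}
Consider the region
\begin{equation}
s\ne0,\qquad 0<\theta\le\tfrac\pi2,\qquad|\zeta|\le\tfrac12,\qquad-\tfrac23\theta\le\im\zeta\le0 .\label{region}
\end{equation}
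It has non-empty interior and contains every non-zero ghost spinor released from rest, whatever its amplitude. In it $\Delta\ge1+r^2$ and $|\Gamma-3\nu|\le2r/\Delta$.

Solutions cannot leave this region. On $|\zeta|=\tfrac12$,
\begin{equation}
|\zeta|'\le-\frac{21}{32}+\frac{1+4r}{4(1+r^2)}\le-\frac{21}{32}+\frac{1+\sqrt{17}}{8}<0 .
\end{equation}
On $\im\zeta=0$ we have $(\im\zeta)'=-\tfrac34\sin2\alpha<0$. On $\im\zeta=-\tfrac23\theta$ we have $\theta\le\tfrac34$, so $\Delta\ge1+\tfrac75r+r^2$. Using $\sin2\alpha=2BY/\Delta\le2\theta r(1+r)/\Delta$, we find there
\begin{equation}
\left(\im\zeta+\tfrac23\theta\right)'\ge\frac\theta\Delta\left(2\nu\Delta-\tfrac{14}9-\tfrac{17}6r-\tfrac32r^2\right)\ge\frac{\theta(23-15r+27r^2)}{72\Delta}>0 .
\end{equation}
Finally, $-\tfrac43\theta\le\theta'\le0$ and $|(\ln r)'|\le1$ preserve the first two conditions. Since $B\ge1$, our main result gives $T=\infty$. Equation \eqref{constr} bounds $H$ from below, so $N\to\infty$.

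We next show that $\alpha\to0$. From $(r^2)'\le2$ we get $\Delta\le C(1+N)$, and thus $\int dN/\Delta=\infty$. The angle $\theta$ decreases to a limit $\theta_\infty<\pi/2$. If $\theta_\infty=0$ we are done, because $0<\alpha<\theta$. Otherwise we use $\int|\im\zeta|\,dN/\Delta<\infty$, which follows from $\theta'=2\im\zeta/\Delta$, to integrate
\[
(\im\zeta/\Delta)'=-\tfrac34\sin2\alpha/\Delta+O(|\im\zeta|/\Delta).
\]
This gives $\int\sin2\alpha\,dN/\Delta<\infty$. At late times $\sin2\alpha$ is at least a positive multiple of $r/(1+r)$. As $\ln r$ has a bounded derivative, $r$ can have no limit point in $(0,\infty)$. The case $r\to\infty$ contradicts $\int dN/\Delta=\infty$. So $r\to0$, and again $\alpha\to0$.

The real part of Eq.~\eqref{zeta} gives
\[
(\re\zeta)'\ge\tfrac34\cos2\alpha-(\Gamma+\re\zeta/\Delta)\re\zeta ,
\]
where the bracket lies between $1$ and $5$. Hence $\liminf\re\zeta>0$, and $(\ln r)'=2\re\zeta/\Delta$ forces $r\to\infty$. Then $\theta\to0$, $\Gamma\to3$ and $\zeta\to\tfrac14$. Consequently $(r^2)'\to1$, so $X\sim r\sim\sqrt N$. Equation \eqref{constr} gives $H^2=uH\Delta/B\sim H_0^2\sqrt N$, and
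\begin{equation}
\frac{H'}{H}=\frac{u'}{u}+\frac{\Delta'}{\Delta}-\frac{B'}{B}=\left(-\frac14+1-\frac12+o(1)\right)\frac1{r^2}.
\end{equation}
Integrating $\dot N=H$, we obtain for all initial data in the region \eqref{region}
\begin{equation}
H\sim H_0\left(\tfrac34H_0t\right)^{1/3},\qquad \dot H\to0^+,\qquad w_{tot}\equiv-1-\frac{2\dot H}{3H^2}=-1-\frac{1+o(1)}{6N}.
\end{equation}

\emph{For a constant potential these solutions end in a little sibling of the big rip, and the total equation of state approaches $-1$ from below.}

The torsion does not dilute in this limit: $u\to0$, so $h\sim-H/2$.

\section{Conclusion and Discussion}

Of the six endings associated with phantom dark energy, five cannot terminate the expansion driven by a phantom dark spinor in Einstein-Cartan gravity. The four finite-time singularities are excluded for every smooth positive potential, and the little rip for every potential with a positive lower bound. These statements allow any mixture of dust and radiation, and they need no small-data or slow-roll assumption. The sixth ending, the little sibling of the big rip, occurs for an open set of data, so the list cannot be extended.

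Relative to Ref.~\cite{CBC}, we have extended singularity avoidance from a constant potential to arbitrary positive ones, with the spinor equation imposed. Imposing that equation also changes the late-time picture. The zero-norm condition is not preserved, and the torsion-free de Sitter state is unstable for a constant potential. It becomes an attractor above the mass threshold \eqref{threshold}.

Our analysis is classical and concerns flat homogeneous and isotropic solutions with $B>0$. We have not followed the measure-zero set of solutions beyond their turnaround, and we make no claim that the ensuing contraction is regular. The kinetic term is indefinite, so regularity of the background does not imply stability under inhomogeneous or quantum fluctuations. That question remains open.

\begin{thebibliography}{99}
\bibitem{Hehl} F. W. Hehl, P. von der Heyde, G. D. Kerlick and J. M. Nester, Rev. Mod. Phys. \textbf{48}, 393 (1976).
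\bibitem{AG} D. V. Ahluwalia-Khalilova and D. Grumiller, JCAP \textbf{07} (2005) 012.
\bibitem{Bohmer} C. G. B\"ohmer, Annalen Phys. \textbf{16}, 38 (2007).
\bibitem{BB} C. G. B\"ohmer and J. Burnett, Phys. Rev. D \textbf{78}, 104001 (2008).
\bibitem{Caldwell} R. R. Caldwell, Phys. Lett. B \textbf{545}, 23 (2002).
\bibitem{NOT} S. Nojiri, S. D. Odintsov and S. Tsujikawa, Phys. Rev. D \textbf{71}, 063004 (2005).
\bibitem{LSBR} M. Bouhmadi-L\'opez, A. Errahmani, P. Mart\'in-Moruno, T. Ouali and Y. Tavakoli, arXiv:1407.2446.
\bibitem{Frampton} P. H. Frampton, K. J. Ludwick and R. J. Scherrer, Phys. Rev. D \textbf{84}, 063003 (2011).
\bibitem{CBC} Y.-C. Chang, M. Bouhmadi-L\'opez and P. Chen, Eur. Phys. J. C \textbf{77}, 278 (2017), arXiv:1507.07571.
\bibitem{BBMS} C. G. B\"ohmer, J. Burnett, D. F. Mota and D. J. Shaw, JHEP \textbf{07} (2010) 053.
\bibitem{Chee} G. Chee, arXiv:1007.0554.
\bibitem{Kouwn} S. Kouwn, J. Lee, T. H. Lee and P. Oh, arXiv:1211.2981.
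\bibitem{Pereira} S. H. Pereira, A. Pinho S. S., J. M. Hoff da Silva and J. F. Jesus, arXiv:1608.02777.
\bibitem{WCZ} H. Wei, R.-G. Cai and D.-F. Zeng, arXiv:hep-th/0501160.
\bibitem{WC} H. Wei and R.-G. Cai, arXiv:astro-ph/0509328.
\bibitem{AS} M. Alimohammadi and H. Mohseni Sadjadi, arXiv:hep-th/0602268.
\bibitem{ZZ} W. Zhao and Y. Zhang, arXiv:astro-ph/0604460.
\bibitem{Shub} M. Shub, \textit{Global Stability of Dynamical Systems} (Springer, New York, 1987), Theorem III.7.
\end{thebibliography}

\end{document}
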